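\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newenvironment{thma}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem #1.}]\itshape}{\end{trivlist}}

\DeclareMathOperator{\Sch}{\mathbf{Sch}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\tO}{\tilde O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Free solvable groups: computations without randomness]{Free solvable groups: fast computations without randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof that the word and power problems in free solvable groups have quasi-linear time complexity, and that the conjugacy problem has at most quasi-quartic time complexity. Ushakov obtained these bounds with Monte Carlo algorithms; the algorithms here are deterministic. One further observation lowers the bound for conjugacy to quasi-quadratic.
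\end{abstract}

\maketitle

\section{Introduction}

Let $S_{r,d}$ be the free solvable group of rank $r$ and derived length $d$, and let $n$ denote the total length of the input words. The embedding theorem of Magnus \cite{Magnus} solves the word problem in $S_{r,d}$. Miasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV} brought the running time down to $O(rdn^3)$, and to $O(rn\log n)$ for $d=2$. Decidability of conjugacy is due to Matthews \cite{Matthews} for $d=2$ and to Kargapolov and Remeslennikov \cite{KR} in general. Remeslennikov and Sokolov \cite{RS} reduced that problem to conjugacy in a wreath product, and Vassileva \cite{Vassileva} made the reduction into a polynomial time algorithm.

The best time bounds we know of are those of Ushakov \cite{Ushakov}. His main result is that the word, power and conjugacy problems have Monte Carlo algorithms with running times $\tO(n)$, $\tO(n)$ and $\tO(n^4)$. His deterministic algorithms take time $\tO(n^2)$, $\tO(n^2)$ and $\tO(n^5)$. Subsequently Gul, Sohrabi and Ushakov \cite{GSU} carried the method of flows over to the groups $F/N^{(d)}$, and Miasnikov, Vassileva and Wei\ss{} \cite{MVW} placed the problems in $\mathsf{TC}^0$ for fixed $r$ and $d$. We prove the following, uniformly in $r$ and $d$.

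\begin{thma}{\ref{th:WP}}
The word problem in $S_{r,d}$ is solvable in deterministic time $\tO(n)$.
\end{thma}

\begin{thma}{\ref{th:PP}}
The power problem in $S_{r,d}$ is solvable in deterministic time $\tO(n)$.
\end{thma}

\begin{thma}{\ref{th:CP}}
The conjugacy problem in $S_{r,d}$ is solvable in deterministic time $\tO(n^4)$.
\end{thma}

A deterministic algorithm has error probability zero, so these statements contain all six complexity theorems of \cite{Ushakov}, together with their error estimates. Section \ref{se:quadratic}, which is not needed for the theorems above, replaces $\tO(n^4)$ by $\tO(n^2)$.

The proof is simpler than that of \cite{Ushakov} in three places.
\begin{itemize}
\item
Flows of prefixes are compared exactly, by halving the set of edges and sorting. This replaces the random fingerprints, their error analysis, and the theory of abstract support graphs that describes the effect of an error.
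\item
For the power problem, a few lines about finitely supported flows replace Malcev's theorem on centralizers \cite{Malcev}.
\item
For the conjugacy problem, one commutator computation replaces the Magnus embedding and the theorems of Matthews and of Remeslennikov and Sokolov.
\end{itemize}
The only facts used without proof are the cost of sorting and the description of the fundamental group of a graph by a spanning tree.

Several ingredients are borrowed. Distinguishers, the logarithmic cutoff for $d$, the commutation test for powers, the statement of the conjugacy criterion and the list of candidate conjugators all come from \cite{Ushakov}. Lemma \ref{le:flows} is classical, see \cite{DLS,MRUV}; our proof is the one in \cite{GSU}. That paper also contains the finite support argument and the bound on exponents used in Section \ref{se:PP}, as well as an exact sequence of flow modules analogous to our commutator computation. Lemma \ref{le:naming} is an instance of the naming technique of Karp, Miller and Rosenberg \cite{KMR}, and we claim no novelty for it; see \cite{AALS,KRR} for its use on vectors that change one entry at a time. What we add is its application along the derived series and the direct proofs of Proposition \ref{pr:power} and Theorem \ref{th:criterion}.

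\subsection{Algorithmic problems}

Let $F$ be the free group on $X=\{x_1,\ldots,x_r\}$. For $H\le F$ we write $H'=[H,H]$. Put $F^{(0)}=F$ and $F^{(t+1)}=(F^{(t)})'$, so that $S_{r,d}=F/F^{(d)}$. Words need not be reduced, and they are multiplied by concatenation. The length of a word $w$ is $|w|$, and its prefix of length $i$ is $w_i$. We write $[0,n]$ for $\{0,\ldots,n\}$.

The \emph{word problem} asks whether $w=1$ in $S_{r,d}$. The \emph{power problem} asks for an integer $k$ with $u=v^k$ in $S_{r,d}$, the answer being $Fail$ if there is none. The \emph{conjugacy problem} asks whether $u$ and $v$ are conjugate in $S_{r,d}$, written $u\sim v$.

\subsection{Flows on Schreier graphs}

The \emph{Schreier graph} $\Sch(H)$ of a subgroup $H\le F$ has the cosets $Hg$ as vertices. For each coset $Hg$ and each $a\in X$ it has an edge $(Hg,a)$ with origin $Hg$ and terminus $Hga$. A word traces a path from any vertex, a letter $a^{-1}$ crossing an $a$-edge backwards. The \emph{flow} of a path assigns to each edge the number of forward crossings minus the number of backward crossings. Let $\pi_w$ be the flow of the path traced by $w$ from the vertex $H$. It has finite support and depends only on the element of $F$ represented by $w$. Elements of $H$ trace loops at $H$, so
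\begin{equation}\label{eq:add}
\pi_{hw}=\pi_h+\pi_w \qquad (h\in H,\ w\in F).
\end{equation}
If $H$ is normal, then $F/H$ acts freely on the edges by left multiplication, and
\begin{equation}\label{eq:shift}
\pi_{gw}=\pi_g+g\,\pi_w \qquad (g,w\in F).
\end{equation}

\begin{lemma}\label{le:flows}
Let $H\le F$ and $u,v\in F$. Then $\pi_u=\pi_v$ in $\Sch(H)$ if and only if $uv^{-1}\in H'$.
\end{lemma}

\begin{proof}
The boundary of the $1$-chain $\pi_w$ is $Hw-H$. Hence either condition implies that $h=uv^{-1}$ lies in $H$, and then $\pi_u-\pi_v=\pi_h$ by \eqref{eq:add}. Also by \eqref{eq:add}, the map $h\mapsto\pi_h$ is a homomorphism from $H$ to an abelian group, so it vanishes on $H'$. Conversely, $H$ is the fundamental group of $\Sch(H)$. It has a free basis indexed by the edges $e$ outside a spanning tree, and the exponent sums of $h$ in this basis are the numbers $\pi_h(e)$. Thus $\pi_h=0$ implies $h\in H'$.
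\end{proof}

\subsection{Computational model}

As in \cite{Ushakov}, we work on a random access machine, and $\tO(n^c)$ stands for $O(n^c\log^k n)$ with a constant $k$. As there, we rename the generators occurring in the input so that each letter takes $O(\log n)$ bits. Merge sort orders $n$ strings of $O(\log n)$ bits in time $\tO(n)$. No implied constant depends on $r$ or $d$.

\section{The word problem}

\subsection{Lengths of relators}

Only logarithmically many terms of the derived series matter for a given word. The next lemma holds with $3^d$ in place of $2^d$ \cite{Ushakov}, but the weaker form is quicker to prove and suffices.

\begin{lemma}\label{le:girth}
If $w\in F^{(d)}$ and $w\ne1$ in $F$, then $|w|\ge 2^d$.
\end{lemma}

\begin{proof}
We may assume that $w$ is reduced and $d\ge1$. By Lemma \ref{le:flows}, $w$ traces a loop with zero flow in $\Sch(F^{(d-1)})$. Take a shortest nonempty closed subpath. Since $w$ is reduced, this subpath crosses no edge twice. Its label is a nontrivial element of the normal subgroup $F^{(d-1)}$, so by induction it has at least $2^{d-1}$ edges. As $\pi_w=0$, the whole loop crosses each of them at least twice.
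\end{proof}

\subsection{Distinguishers}

A \emph{distinguisher} for a word $w$ modulo $H\le F$ is a function $\nu:[0,|w|]\to[0,|w|]$ such that
$$
\nu(i)=\nu(j)\quad\Longleftrightarrow\quad Hw_i=Hw_j .
$$
It gives names to the vertices visited by $w$ in $\Sch(H)$, and therefore to the edges. Replace the $i$th letter of $w$ by $(\nu(i-1),a)$ if that letter is $a\in X$, and by $(\nu(i),a)^{-1}$ if it is $a^{-1}$. We call the result the \emph{edge word} of $w$. Two positions carry the same pair exactly when they cross the same edge. Hence $\pi_{w_i}$ is the vector of exponent sums of the $i$th prefix of the edge word. In particular, given $\nu$, one sort computes $\pi_w$.

\begin{lemma}\label{le:naming}
Let $q$ be a word of length $n$ in symbols of $O(\log n)$ bits and their inverses. In time $\tO(n)$ one can compute $\nu:[0,n]\to[0,n]$ such that $\nu(i)=\nu(j)$ if and only if $q_i$ and $q_j$ have the same vector of exponent sums.
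\end{lemma}

\begin{proof}
We attach a key to each $i\in[0,n]$. If at most one symbol occurs in $q$, the key is the exponent sum of $q_i$. Otherwise split the occurring symbols into two halves whose sizes differ by at most one. Let $q'$ and $q''$ be the subsequences of $q$ formed by the letters from each half, and recursively compute functions $\nu'$ and $\nu''$ for them. The key of $i$ is
$$
\bigl(\nu'(i'),\ \nu''(i-i')\bigr),
$$
where $i'$ counts the letters of $q_i$ from the first half. In both cases two keys are equal exactly when the two vectors are equal. Sort the keys, and let $\nu(i)$ be the number of distinct keys smaller than the key of $i$.

The recursion has $O(\log n)$ levels. The words on one level have total length at most $n$, and keys have $O(\log n)$ bits. So each level takes time $\tO(n)$.
\end{proof}

\begin{theorem}\label{th:WP}
A distinguisher for a word $w$ modulo $F^{(d)}$ can be computed in deterministic time $\tO(|w|)$. The word problem in $S_{r,d}$ is solvable within the same bound.
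\end{theorem}

\begin{proof}
The function $\nu_0=0$ is a distinguisher modulo $F^{(0)}$. Given a distinguisher $\nu_t$ modulo $F^{(t)}$, apply Lemma \ref{le:naming} to its edge word and call the output $\nu_{t+1}$. Then $\nu_{t+1}(i)=\nu_{t+1}(j)$ if and only if $\pi_{w_i}=\pi_{w_j}$ in $\Sch(F^{(t)})$. By Lemma \ref{le:flows}, $\nu_{t+1}$ is a distinguisher modulo $F^{(t+1)}$.

Stop as soon as $t=d$ or $2^t>|w|$. In the second case, by Lemma \ref{le:girth}, every subword of $w$ lying in $F^{(t)}$ is trivial in $F$, so $\nu_t$ is a distinguisher modulo $F^{(d)}$ as well. There are $O(\log|w|)$ rounds, each of cost $\tO(|w|)$. Finally, $w=1$ in $S_{r,d}$ if and only if $\nu_t(|w|)=\nu_t(0)$.
\end{proof}

\section{The power problem}\label{se:PP}

The word $v^k$ may have quadratic length, so we test the equality $u=v^k$ without writing that word down.

\begin{proposition}\label{pr:power}
Let $v\in F^{(s)}\setminus F^{(s+1)}$ with $s<d$, and let $k\in\MZ$. Then $u=v^k$ in $S_{r,d}$ if and only if
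\begin{itemize}
\item[(a)] $\pi_u=k\pi_v$ in $\Sch(F^{(s)})$, and
\item[(b)] $uv=vu$ in $S_{r,d}$.
\end{itemize}
At most one $k$ satisfies {\rm(a)}, and it has $|k|\le|u|$.
\end{proposition}

\begin{proof}
In $\Sch(F^{(s)})$ we have $\pi_v\ne0$ by Lemma \ref{le:flows}, and $\pi_{v^m}=m\pi_v$ for all $m\in\MZ$ by \eqref{eq:add}. This gives the last assertion and, with Lemma \ref{le:flows}, the necessity of (a). It also shows that $v$ has infinite order modulo $F^{(t)}$ for every $t>s$. The necessity of (b) is clear.

Assume (a) and (b), and put $w=uv^{-k}$. By (a) and Lemma \ref{le:flows}, $w\in F^{(s+1)}$. Suppose that $w\in F^{(t)}$ with $s<t<d$. By (b), $vw=wv$ modulo $F^{(t+1)}$. So in $\Sch(F^{(t)})$, by \eqref{eq:shift}, Lemma \ref{le:flows} and \eqref{eq:add},
$$
\pi_v+v\,\pi_w=\pi_{vw}=\pi_{wv}=\pi_w+\pi_v .
$$
Thus the finite support of $\pi_w$ is $v$-invariant. Every $\gp{v}$-orbit of edges is infinite, so $\pi_w=0$ and $w\in F^{(t+1)}$. By induction $w\in F^{(d)}$.
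\end{proof}

\begin{algorithm}[H]
\caption{Powers in $S_{r,d}$}\label{al:PP}
\begin{algorithmic}[1]
\REQUIRE $d$ and words $u,v$.
\STATE If $v=1$ in $S_{r,d}$, return $0$ when $u=1$ in $S_{r,d}$ and $Fail$ otherwise.
\STATE Find $s$ with $v\in F^{(s)}\setminus F^{(s+1)}$.
\STATE Compute $\pi_u$ and $\pi_v$ in $\Sch(F^{(s)})$.
\STATE Take an edge $e$ in the support of $\pi_v$ and set $k=\pi_u(e)/\pi_v(e)$.
\STATE Return $k$ if it is an integer and (a), (b) hold. Otherwise return $Fail$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:PP}
Algorithm \ref{al:PP} solves the power problem in $S_{r,d}$ in deterministic time $\tO(n)$, where $n=|u|+|v|$.
\end{theorem}

\begin{proof}
The answer is correct by Proposition \ref{pr:power}. Lemma \ref{le:girth} gives $s\le\log_2|v|$, so lines 1 and 2 and the test of (b) amount to $O(\log n)$ word problems of length $O(n)$. For line 3, compute a distinguisher for $vu$ modulo $F^{(s)}$. Since $v$ traces a loop, the first $|v|$ letters of the edge word give $\pi_v$ and the remaining letters give $\pi_u$, with the same names for edges. Line 4 and the test of (a) then take $O(n)$ operations on $O(\log n)$-bit integers. The bound follows from Theorem \ref{th:WP}.
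\end{proof}

\section{The conjugacy problem}

The group $S_{r,0}$ is trivial, so let $d\ge1$. Fix words $u,v$ and put
$$
n=|u|+|v|,\qquad N=F^{(d-1)},\qquad H=\gp{v}N .
$$
Then $S_{r,d}=F/N'$, and $\Sch(H)$ is the Schreier graph of $\gp{v}$ in $S_{r,d-1}$. Flows in this section are taken in $\Sch(H)$ unless stated otherwise.

\subsection{Conjugacy in terms of flows}

We first reprove Ushakov's geometric criterion.

\begin{theorem}\label{th:criterion}
We have $u\sim v$ if and only if $\pi_{zuz^{-1}}=\pi_v$ for some $z\in F$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:flows}, the equality of flows means that $zuz^{-1}\in H'v$. Since $N'\le H'$, it holds whenever $zuz^{-1}=v$ in $F/N'$.

For the converse it suffices to show that all elements of $H'v$ are conjugate to $v$ in $F/N'$. The normal subgroup $A=N/N'$ is abelian, so
$$
c\ \longmapsto\ c\cdot vc^{-1}v^{-1}
$$
is an endomorphism of $A$, and it commutes with conjugation by $v$. Its image $B$ is therefore normal in $H/N'=\gp{v}A$. Modulo $B$ the element $v$ commutes with $A$, so $H'/N'\le B$. Hence every element of $H'v$ is equal in $F/N'$ to $(cvc^{-1}v^{-1})v=cvc^{-1}$ for some $c\in A$.
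\end{proof}

Suppose that $v\ne1$ in $S_{r,d}$. Theorem \ref{th:criterion}, with the empty word in place of $u$, shows that $\pi_v\neq0$. Fix an index $i$ such that $Hv_i$ is the origin of an edge in the support of $\pi_v$.

\begin{lemma}\label{le:candidates}
If $u\sim v$, then $\pi_{zuz^{-1}}=\pi_v$ for $z=v_iu_j^{-1}$ and some $j\in[0,|u|]$.
\end{lemma}

\begin{proof}
Let $gug^{-1}=v$ in $F/N'$. Then $gug^{-1}\in H$, so $u$ traces a loop $\ell$ at $Hg$. For every $z\in Hg$, the path of $zuz^{-1}$ goes to $Hg$, runs around $\ell$ and retraces its way back, so $\pi_{zuz^{-1}}$ is the flow of $\ell$. Taking $z=g$, we see that this flow is $\pi_v$. Therefore $\ell$ visits $Hv_i$. This means that $Hgu_j=Hv_i$ for some $j$, that is, $v_iu_j^{-1}\in Hg$.
\end{proof}

\begin{algorithm}[H]
\caption{Conjugacy in $S_{r,d}$}\label{al:CP}
\begin{algorithmic}[1]
\REQUIRE $d$ and words $u,v$.
\STATE If $v=1$ in $S_{r,d}$, return $Yes$ when $u=1$ in $S_{r,d}$ and $No$ otherwise.
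\STATE Compute $\pi_v$ and choose $i$ as above.
\STATE For each $j\in[0,|u|]$, set $z=v_iu_j^{-1}$ and test whether $\pi_{zuz^{-1}}=\pi_v$.
\STATE Return $Yes$ if some test succeeds and $No$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:CP}
Algorithm \ref{al:CP} solves the conjugacy problem in $S_{r,d}$ in deterministic time $\tO(n^4)$.
\end{theorem}

\begin{proof}
The answer is correct by Theorem \ref{th:criterion} and Lemma \ref{le:candidates}. Let $w$ be a word of length $O(n)$. We have $Hw_l=Hw_m$ if and only if $w_lw_m^{-1}$ is a power of $v$ in $S_{r,d-1}$. So $O(n^2)$ calls to Algorithm \ref{al:PP} give the distinguisher $\nu(l)=\min\{m : Hw_m=Hw_l\}$, and hence $\pi_w$, in time $\tO(n^3)$. We do this for $w=v$ in line 2, and for at most $n+1$ words $w=zuz^{-1}v^{-1}$ in line 3. By Lemma \ref{le:flows}, a test in line 3 succeeds exactly when $\pi_w=0$.
\end{proof}

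All the bounds of \cite{Ushakov} are now proved.

\subsection{A quasi-quadratic bound}\label{se:quadratic}

The tests in line 3 become cheaper when they share one distinguisher.

\begin{theorem}\label{th:CP2}
The conjugacy problem in $S_{r,d}$ is solvable in deterministic time $\tO(n^2)$.
\end{theorem}

\begin{proof}
Let $\bar\pi_w$ agree with $\pi_w$ on the edges with origin in $\{Hv_0,\ldots,Hv_{|v|}\}$ and vanish on all other edges. Note that $\bar\pi_v=\pi_v$. For a word $y$, let $\lambda(y)$ be the $\ell^1$-norm of the flow of $y$ in $\Sch(\gp{y}N)$.

\emph{Step 1.} For $w=zuz^{-1}$, we claim that $\pi_w=\pi_v$ if and only if
\begin{equation}\label{eq:three}
wN=vN,\qquad \bar\pi_w=\pi_v,\qquad \lambda(u)=\lambda(v).
\end{equation}
The first condition is necessary by Lemma \ref{le:flows}, because $H/N$ is cyclic and so $H'\le N$. The second is clearly necessary. Assume both, and put $K=\gp{u}N$. Then $H=zKz^{-1}$, so $Kg\mapsto Hzg$ is an isomorphism of labeled graphs $\Sch(K)\to\Sch(H)$. It takes the loop of $u$ at $K$ to the loop of $u$ at $Hz$, whose flow is $\pi_w$. Therefore
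$$
\lambda(u)=\|\pi_w\|_1=\|\bar\pi_w\|_1+\|\pi_w-\bar\pi_w\|_1=\lambda(v)+\|\pi_w-\pi_v\|_1,
$$
which proves the claim.

\emph{Step 2.} Given a list $L$ of $O(n)$ words of length at most $3n$, we compute $\bar\pi_w$ for all $w\in L$ in time $\tO(n^2)$. Let $p$ be a prefix of a word in $L$. Then $Hp=Hv_l$ if and only if $pv_l^{-1}=v^k$ in $S_{r,d-1}$ for some $k$. We may require $|k|\le4n$: take $k=0$ if $v\in N$, and use Proposition \ref{pr:power} otherwise. Put $m=4n+1$ and form the unreduced word
$$
W=v^{-m}\,v^{2m}\,v^{-m}\prod_{w\in L}ww^{-1},
$$
of length $O(n^2)$. Every $p$, and every $v^kv_l$ with $|k|\le4n$, is freely equal to a prefix of $W$ of known length. Compute a distinguisher for $W$ modulo $N$ by Theorem \ref{th:WP}. For each of its values, record the least $l$, if any, such that some $v^kv_l$ with $|k|\le 4n$ receives that value. One lookup now gives, for each $p$, the least $l$ with $Hp=Hv_l$, or shows that there is none. This names the relevant edges by pairs $(l,a)$, and counting crossings gives every $\bar\pi_w$.

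\emph{Step 3.} Step 2 with $L=\{v\}$ gives $\pi_v$, $\lambda(v)$ and the index $i$. With $u$ in the role of $v$ it gives $\lambda(u)$. Apply it once more to the list consisting of $v$ and the words $zuz^{-1}$ in line 3 of Algorithm \ref{al:CP}. Together with at most $n+1$ word problems of length $O(n)$ in $S_{r,d-1}$, this decides \eqref{eq:three} for all these words in total time $\tO(n^2)$.
\end{proof}

\end{document}
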